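\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\mathfrak g}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Subcritical Instability in the Magnetized\\ Vlasov--Maxwell System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study homogeneous gyrotropic equilibria of the nonrelativistic Vlasov--Maxwell system in a uniform magnetic field, under periodic perturbations that vary along the field.
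We give an explicit criterion under which a linearly stable equilibrium is nonlinearly unstable.
Apart from a sign condition, it only asks that two functions of one variable have no common zero.
The instability is carried by an exact circularly polarized wave with trapped particles, which leaves the equilibrium at $t=-\infty$ with amplitude of order $|t|^{-2}$.
Smooth data arbitrarily close to the equilibrium in $H^s$, $s<3/2$, produce a magnetic perturbation of fixed size.
For a two-species bi-Maxwellian plasma, the result holds for every period and all temperatures outside two explicit hypersurfaces.
In particular, an arbitrarily weak temperature anisotropy is destabilizing, although the linear threshold is positive.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] Vlasov--Maxwell system, nonlinear instability, temperature anisotropy, trapped particles
\item[{\it 2020 Mathematics Subject Classification:}] 35Q83, 35B35, 76X05
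\end{description}

\section{Introduction}

A collisionless plasma in a magnetic field usually has different temperatures along and across the field, and it is a basic question whether such a state is stable.
We study this question for the Vlasov--Maxwell system
\begin{subequations}\label{VM}
\begin{gather}
\D_t f_j+v_3\D_z f_j+c_j(E+v\times B)\cdot\nabla_v f_j=0,\\
\D_tE=\nabla\times B-\sum_j q_j\int_{\R^3} vf_j\,dv,\qquad \D_tB=-\nabla\times E,\\
\nabla\cdot E=Q_0+\sum_j q_j\int_{\R^3} f_j\,dv,\qquad \nabla\cdot B=0 .
\end{gather}
\end{subequations}
The unknowns depend on space only through $z=x_3\in\mathbb T_L:=\R/L\mathbb Z$, the velocity is $v\in\R^3$, and the speed of light is $1$.
There are finitely many species $j$, with charges $q_j\ne0$, masses $m_j>0$, and $c_j:=q_j/m_j$.
The constant $Q_0$, which may vanish, is an immobile background charge.

The linear theory of anisotropic plasmas is classical in physics; see Weibel \cite{We} and Kennel and Petschek \cite{KP}.
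Its thresholds are the standard tool for interpreting the anisotropy measured in the solar wind \cite{VKM}.
It has long been suspected, however, that linear thresholds do not decide stability.
Simulations \cite{BTDB} showed that a current-carrying electrostatic plasma can be unstable below its linear threshold, a behavior called \emph{subcritical}.
Dupree \cite{Du} explained this by holes in phase space which grow as two populations exchange momentum; see also \cite{OTWDP}.
Morrison and Pfirsch \cite{MP} pointed to perturbations of negative energy as a possible source of nonlinear instability for a broad class of Vlasov equilibria.
In reduced models near a threshold, Berk, Breizman, and their coauthors found self-similar explosive growth \cite{BBP1} and holes with drifting frequency \cite{BBP2}.
The nonlinear conclusions of these works are formal or numerical.

On the rigorous side, isotropic Maxwellians are stable by Newcomb's free energy argument \cite[Appendix I]{Be}.
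Nonlinear instability theorems for Vlasov--Maxwell systems were proved by Guo and Strauss \cite{GS}, Lin and Strauss \cite{LS}, and Han-Kwan and Nguyen \cite{HN}.
All of them start from a growing linear mode.
Near linearly stable equilibria of the Vlasov--Poisson system, Lin and Zeng \cite{LZ} constructed traveling waves that are small in $H^s$ for $s<3/2$, and Bedrossian \cite{Bd} constructed chains of echoes.
Neither construction takes an arbitrarily small perturbation to a field of fixed size.
We know of no earlier proof of nonlinear instability for a magnetized plasma below its linear thresholds.

Here we give such a proof, under explicit conditions on the equilibrium.
We construct an exact solution which converges to the equilibrium at an algebraic rate as $t\to-\infty$.
We then obtain instability for smooth data that are small in $H^s$, $s<3/2$.
The physical mechanism is that of Dupree, acting at a cyclotron resonance, and the self-similar ansatz is analogous to that of \cite{BBP1}.
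The equilibrium need not be close to a linear threshold.
We do not treat the relativistic system or the range $s\ge3/2$.

Section \ref{S2} deals with general gyrotropic equilibria, and Section \ref{S3} with bi-Maxwellians.

\medskip
\noindent{\bf Notation.}
For $v\in\R^3$ we write $v_\perp:=v_1+iv_2$ and $\varrho:=|v_\perp|$, and we define $E_\perp$ and $B_\perp$ likewise.
We set $\jb{y}:=(1+|y|^2)^{1/2}$.
The letter $C$ denotes positive constants, and $\ga(y)$ denotes functions of the form $Ce^{-|y|^2/C}$; both may change from line to line.
For a function $h$ on $\C\times\R$ we put
\[
\|h\|:=\int_{\C\times\R}\jb{y}\,|h(y)|\,dy .
\]
The species index is omitted in computations that concern a single species.

\section{Gyrotropic Equilibria}\label{S2}

Throughout this section we consider an equilibrium $(f_j,E,B)=(\mu_j,0,B_0e_3)$.
We assume that $\mu_j=\mu_j(\varrho,v_3)$ is smooth on $\R^3$ and that
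\begin{equation}\label{class}
0<\mu_j\le\ga(v),\quad |\nabla^n\mu_j|\le C_n\jb{v}^n\mu_j\ \ (n\ge1),\quad
Q_0+\sum_jq_jn_j=\sum_jq_j\!\int\! v_3\mu_j\,dv=0,
\end{equation}
where $n_j:=\int\mu_j\,dv$.
Put $\Omega_j:=c_jB_0$ and $\varpi^2:=\sum_jq_jc_jn_j$.

\begin{defn}\label{DefU}
The equilibrium is \emph{nonlinearly unstable} if, for all $s\in[0,3/2)$ and $d\ge0$, there is $\delta>0$ with the following property.
For every $\ve>0$, the system \eqref{VM} has a smooth solution on some interval $[0,T]$, with $f_j$ positive and rapidly decreasing in $v$, such that
\begin{gather*}
\sum_j\|\jb{v}^d(f_j(0)-\mu_j)\|_{H^s\cap L^\infty(\mathbb T_L\times\R^3)}+\|(E,B-B_0e_3)(0)\|_{H^d(\mathbb T_L)}<\ve,\\
\|B(T)-B_0e_3\|_{L^2(\mathbb T_L)}\ge\delta .
\end{gather*}
\end{defn}

Fix a wave number $k>0$ in $(2\pi/L)\mathbb Z$.
For $\omega\in\R$, we look for fields generated by the vector potential with transverse part $\alpha(t)e^{i(kz-\omega t)}$ and third component $b(t)$:
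\begin{equation}\label{fields}
E_\perp=-(\dot\alpha-i\omega\alpha)e^{i(kz-\omega t)},\quad E_3=-\dot b,\quad
B_\perp=-k\alpha e^{i(kz-\omega t)},\quad B_3=B_0 .
\end{equation}
We take $f_j=kF_j(t,y)$, where $y=(\zeta,\eta)\in\C\times\R$ is given by
\begin{equation}\label{vars}
\zeta=v_\perp e^{-i(kz-\omega t)}+c_j\alpha,\qquad \eta=\Omega_j+k(v_3+c_jb)-\omega .
\end{equation}
Newton's law reads
\[
\tfrac{d}{dt}\big(v_\perp+c_j\alpha e^{i(kz-\omega t)}\big)=-i\Omega_jv_\perp,\qquad
\tfrac{d}{dt}(v_3+c_jb)=c_jk\im(\zeta\bar\alpha).
\]
With $\gamma_j:=c_jk^2$, the characteristics therefore solve the volume-preserving system
\begin{equation}\label{char}
\dot\zeta=-i(\eta-kc_jb)\zeta+i\Omega_jc_j\alpha,\qquad \dot\eta=\gamma_j\im(\zeta\bar\alpha).
\end{equation}
In these variables the equilibrium is $M_j(y):=k^{-1}\mu_j(|\zeta|,(\eta+\omega-\Omega_j)/k)$.
If $\int F_j\,dy=n_j$, Maxwell's equations reduce to
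\begin{subequations}\label{red}
\begin{align}
\mathcal W\alpha:=\big((\D_t-i\omega)^2+k^2+\varpi^2\big)\alpha&=\sum_jq_j\int\zeta F_j\,dy,\label{reda}\\
\ddot b+\varpi^2b&=\mathcal P:=\frac1k\sum_jq_j\int\eta(F_j-M_j)\,dy.\label{redb}
\end{align}
\end{subequations}

\begin{defn}
A \emph{helical solution} is a triple $(F_j,\alpha,b)$ such that:
\begin{enumerate}[(i)]
\item $F_j$ is continuous, $0<F_j\le\ga$, and $\int F_j\,dy=n_j$;
\item $F_j$ is constant along the solutions of \eqref{char};
\item $\alpha$ and $b$ are of class $C^2$ and solve \eqref{red}.
\end{enumerate}
\end{defn}

A helical solution gives a weak solution of \eqref{VM}.
Its fields are smooth, because the time derivative of any moment of $F_j$ is a polynomial in $\alpha,\bar\alpha,b$ and moments of $F_j$.
Helical solutions are preserved by the time reversal
\begin{equation}\label{rev}
(F_j(t,\zeta,\eta),\alpha(t),b(t))\mapsto(F_j(-t,\bar\zeta,\eta),\overline{\alpha(-t)},b(-t)),
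\end{equation}
which fixes the equilibrium.

Our criterion involves the slope of $\mu_j$ at the cyclotron resonance with frequency $\xi\in\R$, and three of its moments:
\begin{align*}
\Gamma_j(\varrho,\xi)&:=-\frac{\pi q_jc_j}{k}\,\varrho^3\Big(k\D_{v_3}\mu_j+\frac{\Omega_j}{\varrho}\D_\varrho\mu_j\Big)\Big(\varrho,\frac{\xi-\Omega_j}{k}\Big),\\
\Lambda_m(\xi)&:=\sum_j\int_0^\infty(|c_j|\varrho)^{-m}\,\Gamma_j(\varrho,\xi)\,d\varrho,\qquad m=0,\tfrac12,\tfrac32 .
\end{align*}
The usual dispersion function of circularly polarized waves is
\[
D(\xi):=k^2+\varpi^2-\xi^2-\int_\R\frac{\Lambda_0(\xi')}{\xi'-\xi}\,d\xi',\qquad \xi\in\C\setminus\R .
\]
It satisfies $D(\bar\xi)=\overline{D(\xi)}$.
We impose three conditions.
\begin{enumerate}
\item[(P)] $D(\xi)\ne0$ for $\im\xi>0$, and $D(\xi+i0)\neq0$ for $\xi\in\R$.
\item[(S)] There are $\omega_1<\omega_2$ with $\Gamma_j(\varrho,\omega_1)<0<\Gamma_j(\varrho,\omega_2)$ for all $j$ and all $\varrho>0$.
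\item[(N)] $\Lambda_{1/2}$ and $\Lambda_{3/2}$ have no common zero in $[\omega_1,\omega_2]$.
\end{enumerate}
Condition (P) is the strict Penrose condition: the mode $k$ is linearly damped.
The main results are the following two theorems.

\begin{thm}\label{T1}
Assume \eqref{class}, and let {\rm(P)}, {\rm(S)}, {\rm(N)} hold for some $k$.
Then there are $\omega\in(\omega_1,\omega_2)$, $\lambda\in\R$, positive numbers $A,\theta,t_0$, and a helical solution on $(-\infty,-t_0]$ such that
\[
B_\perp(t,z)=-\frac{kA}{t^2}\,e^{i(kz-\omega t+\lambda\log|t|)}\big(1+O(|t|^{-\theta})\big),\qquad
|E|\le\frac C{t^2},\qquad |f_j-\mu_j|\le\frac{\ga(v)}{|t|}.
\]
\end{thm}

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, the equilibrium is nonlinearly unstable.
\end{thm}

\begin{rem}
Condition (N) says that a smooth plane curve misses the origin.
It is open, and it is dense among equilibria satisfying (P) and (S).
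To see the density, add a small term $\varphi(\varrho)\chi(v_3)$ to $\mu_1$.
Here $\chi\in C_c^\infty(\R)$ has $\chi'=1$ at the resonant velocities, and $\varphi\in C_c^\infty((0,\infty))$ is orthogonal to $\varrho$ and $\varrho^{\pm1/2}$.
This preserves \eqref{class}, (P), and (S).
It translates the curve by a vector whose components are nonzero multiples of $\int\varrho^{5/2}\varphi$ and $\int\varrho^{3/2}\varphi$, and almost every translate misses the origin.
Condition (N) cannot be dropped: isotropic Maxwellians are stable and satisfy (P) and (S); see Section \ref{S3}.
\end{rem}

As in the construction of Bernstein, Greene, and Kruskal \cite{BGK}, we first prescribe the field, then determine the distribution along characteristics, and finally solve the field equation.
By \eqref{rev} we may work with $t\to+\infty$.
The leading term of the field is
\[
\alpha_0(t):=At^{-2-i\lambda}.
\]
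In the variables
\begin{equation}\label{ss}
\sigma=\log t,\qquad X=re^{-ix}=\gamma At^{i\lambda}\zeta,\qquad p=t\eta,
\end{equation}
the leading part $\dot\zeta=-i\eta\zeta$, $\dot\eta=\gamma\im(\zeta\bar\alpha_0)$ of \eqref{char} becomes autonomous:
\begin{equation}\label{pend}
\frac{dr}{d\sigma}=0,\qquad \frac{d}{d\sigma}(x,p)=V(x,p):=(p-\lambda,\ p-r\sin x).
\end{equation}
This is the familiar pendulum of cyclotron trapping (see \cite{SO}), with a torque and negative friction.

Subsection \ref{S21} studies \eqref{pend}, and subsection \ref{S22} selects $(\omega,A,\lambda)$.
Subsection \ref{S23} expands the current produced by a field close to $\alpha_0$.
Theorems \ref{T1} and \ref{T2} are proved in subsections \ref{S24} and \ref{S25}.

\subsection{The self-similar profile}\label{S21}

For $r>0$, let $\Phi_\sigma=(x_\sigma,p_\sigma)$ be the flow of $V$ on $(\R/2\pi\mathbb Z)\times\R$.
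Its Jacobian is $e^\sigma$.
Define
\[
U:=-r\int_0^\infty e^{-\sigma}\sin x_\sigma\,d\sigma,\qquad G:=p+U=\lim_{\sigma\to\infty}e^{-\sigma}p_\sigma .
\]
These functions are continuous in $(x,p,r,\lambda)$, and
\begin{equation}\label{Ueq}
|U|\le r,\qquad G\circ\Phi_\sigma=e^\sigma G,\qquad V\cdot\nabla U=U+r\sin x .
\end{equation}
The last equation holds along orbits, hence in distributions.
We also regard $U$ as a function of $(X,p)\in\C\times\R$.

\begin{lem}\label{LU}
Let $p_*:=8(1+|\lambda|+r)$. The constants below are locally uniform in $\lambda$.
\begin{enumerate}[(i)]
\item For $|p|>p_*/2$, the function $U$ is $C^1$ in $(x,p)$. There, $U+p^{-1}r\cos x$ and its $(x,p)$-gradient are bounded by $C\jb{r}^Cp^{-2}$.
\item $U\in W^{1,1}_{loc}(\C\times\R)$, and for $R,P\ge2$,
\[
\int_{|X|<R}\int_\R|\D_pU|\,dp\,dX\le CR^C,\qquad
\int_{|X|<R}\int_{-P}^P(|U|+|\nabla_XU|)\,dp\,dX\le CR^C\log P .
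\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $r\le R$ with $R\ge2$, and put $l:=R+2\ge|\nabla V|$.
In this proof, $\lesssim$ hides a factor $CR^C$.

We begin with a bound on $\nabla\Phi_\sigma$ along a nonconstant orbit.
Write a solution of the variational equation as $aV+\mathbf n$ with $\mathbf n\perp V$.
Since $\operatorname{div}V=1$, the product $|V||\mathbf n|$ is proportional to $e^\sigma$.
Differentiating $a$ gives $|a'|\le2l|\mathbf n|/|V|$.
With $V_\sigma:=|V\circ\Phi_\sigma|$, we obtain
\begin{equation}\label{flow}
|\nabla\Phi_\sigma|\le\frac{V_\sigma}{V_0}+\frac{e^\sigma V_0}{V_\sigma}+2lV_0V_\sigma\int_0^\sigma\frac{e^{\sigma'}}{V_{\sigma'}^2}\,d\sigma'.
\end{equation}

(i) We have $|p_\sigma-e^\sigma p|\le re^\sigma$.
For $|p|>p_*/2$, both $|p_\sigma-\lambda|$ and $V_\sigma$ are thus comparable to $e^\sigma|p|$, and \eqref{flow} gives $|\nabla\Phi_\sigma|\lesssim e^\sigma$.
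Set
\[
U_2:=-\frac{r\cos x}{p-\lambda}-\frac{2r\sin x}{(p-\lambda)^2},\qquad
Q:=\frac{6r\sin x}{(p-\lambda)^2}+(\lambda-r\sin x)\D_pU_2 .
\]
Then $V\cdot\nabla U_2=U_2+r\sin x+Q$, so that $U=U_2+\int_0^\infty e^{-\sigma}Q\circ\Phi_\sigma\,d\sigma$.
As $|Q|+|\nabla Q|\lesssim p^{-2}$, assertion (i) follows.

(ii) Consider a point of the strip $\Pi:=\{|p|<p_*\}$.
If its forward orbit stays in $\Pi$, then $G=0$ at this point.
Otherwise the orbit reaches $\D\Pi$ at a first time $\sigma_*$.
In that case $G=e^{-\sigma_*}G\circ\Phi_{\sigma_*}$ is nonzero and $C^1$ near the point, and $|\nabla G|\lesssim e^{-\sigma_*}|\nabla\Phi_{\sigma_*}|$.

For $0\le\sigma\le\sigma_*$ we have $1\le V_{\sigma_*}\le e^{l(\sigma_*-\sigma)}V_\sigma$, that is, $e^{\sigma-\sigma_*}\le V_\sigma^{1/l}$.
Hence \eqref{flow} yields
\[
|\nabla G|\lesssim1+V_0^{-1+1/l}+\int_0^{\sigma_*}V_\sigma^{-2+1/l}\,d\sigma .
\]
We integrate over $\Pi$, using the Jacobian $e^\sigma$ and the inequality $|p-\lambda|+|\lambda-r\sin x|\le3|V|$:
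\[
\int_{\Pi\cap\{G\ne0\}}|\nabla G|\lesssim1+\int_\Pi|V|^{-2+1/l}\lesssim1+\int_0^{2\pi}|\lambda-r\sin x|^{-1+1/l}\,dx .
\]
The right side may be infinite for $r=|\lambda|$, but it is integrable in $r$. Indeed,
\[
\int_0^{2\pi}\!\!\int_0^R|\lambda-r\sin x|^{-1+1/l}\,dr\,dx\le2lR^{1/l}\int_0^{2\pi}|\sin x|^{-1+1/l}\,dx\lesssim1 .
\]
Approximating $G$ by $\operatorname{sgn}(G)(|G|-\ve)_+$, we see that $G\in W^{1,1}(\Pi)$ for almost every $r$.
Together with (i), this proves the required bounds for $\D_pU$ and $\D_xU$, even with respect to the measure $dr\,dx\,dp$.

It remains to treat $\D_rU$.
Differentiating $e^{-\sigma}G_r$ along the flow $\Phi^{r'}$ with parameter $r'$ gives
\[
G_{r'}-G_r=(r-r')\int_0^\infty e^{-\sigma}\big(\sin x\,(1+\D_pU_r)\big)\circ\Phi^{r'}_\sigma\,d\sigma\quad\text{a.e.}
\]
By dominated convergence, the difference quotients converge in $L^1_{loc}$ to
\[
\D_rU=\frac Ur-\int_0^\infty e^{-\sigma}(\sin x\,\D_pU)\circ\Phi_\sigma\,d\sigma .
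\]
The last term has $L^1(dx\,dp)$-norm at most $\frac12\|\D_pU\|_{L^1}$.
Finally, $|\nabla_XU|\le|\D_rU|+|\D_xU|/r$ and $dX=r\,dr\,dx$.
The axis $X=0$ is removable because $U$ is locally bounded.
\end{proof}

The resonant particles contribute to the current through
\[
N(r,\lambda):=\lim_{P\to\infty}\int_{-P}^P\int_0^{2\pi}Ue^{-ix}\,dx\,dp .
\]
By Lemma \ref{LU}(i), the function $N$ is well defined and continuous, and $|N|\le C\jb{r}^C$ locally uniformly in $\lambda$.

\begin{lem}\label{LN}
\begin{enumerate}[(i)]
\item $\im N>0$, and $N(r,-\lambda)=-\overline{N(r,\lambda)}$.
\item For $\lambda\ge1$ and $\rho>0$, the quantity $\lambda^{-3/2}N(\lambda\rho,\lambda)$ is bounded by $C\rho\jb{\rho}^2$. It has a limit $N_\infty(\rho)$ as $\lambda\to\infty$.
\item The functions $\rho^{-1/2}\re N_\infty$ and $\rho^{1/2}\im N_\infty$ are bounded and have nonzero limits as $\rho\to\infty$.
\end{enumerate}
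\end{lem}

\begin{proof}
(i) Integrate the identity $V\cdot\nabla U^2/2=U^2+rU\sin x$.
Since $\operatorname{div}V=1$ and $U=O(1/p)$, we get
\begin{equation}\label{L2}
\tfrac32\|U\|_{L^2(dx\,dp)}^2=r\im N .
\end{equation}
By \eqref{Ueq}, $U\not\equiv0$, so $\im N>0$.
The second assertion holds because $U$ is odd in $(x,p,\lambda)$.

(ii) Put $\nu:=\lambda^{-1/2}$, $r=\lambda\rho$, $p=\lambda+w/\nu$, and $U=-\lambda u(x,w)$. Then
\begin{equation}\label{ueq}
w\D_xu+(1-\rho\sin x+\nu w)\D_wu=\nu(u-\rho\sin x).
\end{equation}
Let $\mathcal N:=\lambda^{-3/2}N=-\mathrm{p.v.}\int ue^{-ix}\,dx\,dw$.
Take an even smooth function $\chi(w)$ which vanishes near $0$ and equals $1$ for $|w|\ge1$.
Test \eqref{ueq} with $e^{-ix}\chi/w$ over symmetric intervals in $w$.
The term $\nu\rho\sin x$ drops out by parity, and we find
\begin{equation}\label{pair}
\mathcal N=-\int ue^{-ix}\Big\{1-\chi-i(1-\rho\sin x)\Big(\frac\chi w\Big)'-i\nu\Big(\chi'+\frac\chi w\Big)\Big\}\,dx\,dw .
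\end{equation}
Thus $|\mathcal N|\le C\jb\rho\|u\|_{L^2}$.
Moreover, \eqref{L2} reads $\frac32\|u\|_{L^2}^2=\rho\im\mathcal N$.
Hence $\|u\|_{L^2}\le C\rho\jb\rho$, which gives the bound in (ii).

Let $u_\infty$ be any weak $L^2$-limit of $u$ as $\nu\to0$.
It is invariant under the area-preserving flow
\[
\dot x=w,\qquad \dot w=1-\rho\sin x .
\]
For $\rho>1$ this flow has one trapped region, filled by closed orbits and bounded by a homoclinic loop.
For $\rho\le1$ it has none.
Almost every other orbit escapes to $w=+\infty$.
Poincar\'e recurrence, applied to the sets $\{|u_\infty|>\ve\}$ of finite measure, shows that $u_\infty$ vanishes outside the trapped region.
Inside, $u_\infty=\upsilon(S)$, where $S\in(0,S_*)$ is the area enclosed by the orbit and $S_*$ is the area of the region.

Test \eqref{ueq} with $\varphi(S)$, where $\varphi\in C_c^\infty((0,S_*))$, and divide by $\nu$:
\[
\int u\,(2\varphi+\varphi'w\D_wS)\,dx\,dw=\int\rho\sin x\,\varphi\,dx\,dw .
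\]
On a closed orbit, the time averages of $w\D_wS$ and $\rho\sin x$ are $S$ and $1$, respectively.
In the limit we get $\upsilon-S\upsilon'=1$, so $\upsilon=1-aS/S_*$ for a constant $a$.

The computation leading to \eqref{pair} also applies to $u_\infty$ with $\nu=0$.
Therefore $\mathcal N\to-\int u_\infty e^{-ix}$ along the subsequence.
Weak lower semicontinuity in \eqref{L2} now gives
\[
\tfrac32S_*\big(1-a+\tfrac13a^2\big)\le\rho\int u_\infty\sin x\,dx\,dw=S_*\big(1-\tfrac12a\big).
\]
This says $(a-1)^2\le0$.
The limit is thus unique, and
\begin{equation}\label{Ninf}
N_\infty(\rho)=-\int_{\rm trapped}\Big(1-\frac S{S_*}\Big)e^{-ix}\,dx\,dw,\qquad \im N_\infty=\frac{S_*}{2\rho},
\end{equation}
with $N_\infty=0$ for $\rho\le1$.

(iii) The boundedness follows from $S_*\le C\sqrt\rho$.
After dividing $w$ by $\sqrt\rho$, the closed orbits converge as $\rho\to\infty$ to those of $\ddot x=-\sin x$, whose trapped region has area $16$.
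Hence $\rho^{1/2}\im N_\infty\to8$.
The interior of each limiting orbit has a height which decreases in $|x|\le\pi$, so $\cos x$ has a positive integral over it.
The function $1-S/16$ is a positive superposition of the indicator functions of these interiors.
Hence $\rho^{-1/2}\re N_\infty$ has a negative limit.
\end{proof}

\subsection{The nonlinear dispersion relation}\label{S22}

We shall see in \eqref{cur0} that $\alpha_0$ solves \eqref{reda} to leading order exactly when the following quantity vanishes:
\[
\mathcal F(\omega,A,\lambda):=\re D(\omega+i0)+\frac1\pi\sum_j\int_0^\infty\Gamma_j(\varrho,\omega)\frac{N(r_j,\lambda)}{r_j}\,d\varrho,\qquad r_j:=k^2A|c_j|\varrho .
\]

\begin{lem}\label{LD}
Under {\rm(S)} and {\rm(N)}, the function $\mathcal F$ has a zero in $(\omega_1,\omega_2)\times(0,\infty)\times\R$.
\end{lem}

\begin{proof}
Take $k^2A=a\max(1,|\lambda|)$ with a constant $a>0$, and regard $\mathcal F$ as a continuous function of $(\omega,\lambda)$.
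By Lemma \ref{LN} and dominated convergence, $|\lambda|^{-1/2}\mathcal F$ tends to $W$ as $\lambda\to+\infty$ and to $-\overline W$ as $\lambda\to-\infty$, uniformly on $[\omega_1,\omega_2]$. Here
\[
W(\omega):=\frac1\pi\sum_j\int_0^\infty\Gamma_j(\varrho,\omega)\frac{N_\infty(a|c_j|\varrho)}{a|c_j|\varrho}\,d\varrho .
\]
By Lemma \ref{LN}(iii), as $a\to\infty$ the functions $a^{1/2}\re W$ and $a^{3/2}\im W$ converge uniformly to nonzero multiples of $\Lambda_{1/2}$ and $\Lambda_{3/2}$.
By (N), we can fix $a$ so that $W$ has no zero on $[\omega_1,\omega_2]$.

Suppose that $\mathcal F$ has no zero on $[\omega_1,\omega_2]\times\R$.
By (S) and Lemma \ref{LN}(i), $\im\mathcal F$ is negative for $\omega=\omega_1$ and positive for $\omega=\omega_2$.
Thus $\mathcal F$ has a continuous argument $\vartheta$ such that, for some integer $n$,
\[
\vartheta(\omega_1,\cdot)\in(-\pi,0),\qquad \vartheta(\omega_2,\cdot)\in(2\pi n,2\pi n+\pi).
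\]
The sum $\vartheta(\omega,\lambda)+\vartheta(\omega,-\lambda)$ lies in $(-2\pi,0)$ at $\omega_1$ and in $(4\pi n,4\pi n+2\pi)$ at $\omega_2$.
It therefore belongs to $2\pi\mathbb Z$ for some $\omega$.
For large $\lambda$ this contradicts the uniform convergence
$\lambda^{-1}\mathcal F(\omega,\lambda)\mathcal F(\omega,-\lambda)\to-|W(\omega)|^2<0$.
\end{proof}

From now on $(\omega,A,\lambda)$ is a fixed zero of $\mathcal F$.

\subsection{The current produced by a prescribed field}\label{S23}

Fix $\theta\in(0,1/2)$ and $C_0\ge A$, and let $t\ge2$.
We call a pair of measurable functions $(\beta,b)$ \emph{admissible} if
\[
|\beta(t)|\le C_0t^{-2-\theta},\qquad |b(t)|\le t^{-2}.
\]
We put $\alpha:=\alpha_0+\beta$ and $\psi(\log t):=\beta(t)/\alpha_0(t)$.
All estimates in this subsection are uniform over admissible pairs, and $o(\cdot)$ refers to $t\to\infty$.

Let $y(\tau)$, $\tau\ge t$, solve \eqref{char} with $y(t)=y=(\zeta,\eta)$. Then
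\begin{equation}\label{crude}
\big||\zeta(\tau)|-|\zeta|\big|\le C/t,\qquad \Delta(\tau):=|\eta(\tau)-\eta|\le C\jb\zeta/t .
\end{equation}
In particular, $\jb{y(\tau)}$ is comparable to $\jb y$.
Transport along \eqref{char} thus changes $\|\cdot\|$ by at most a constant factor.
Along characteristics,
\begin{equation}\label{Sigma}
\frac{dM}{d\tau}=\gamma\im(\zeta\bar\alpha)\,\Sigma,\qquad
\Sigma:=\D_\eta M+\frac{\Omega}{k^2|\zeta|}\D_{|\zeta|}M=-\frac{\Gamma(|\zeta|,\omega+\eta)}{\pi q\gamma|\zeta|^3}.
\end{equation}
The function $\Sigma$ is smooth and radial in $\zeta$, and all its derivatives are bounded by $\ga$.
Hence $|\frac d{d\tau}\Sigma(y(\tau))|\le\ga(y)\tau^{-2}$.
We define
\begin{equation}\label{F}
F(t,y):=\lim_{\tau\to\infty}M(y(\tau)).
\end{equation}
This function is positive, continuous, and constant along characteristics.
It satisfies $|F-M|\le\ga/t$, and therefore $\int F_j\,dy=n_j$.

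We expand $F-M$ using three terms: the self-similar profile, the free linear response to $\beta$, and a truncation of their interaction.
With $(X,p)$ as in \eqref{ss}, set
\begin{align*}
g^0&:=t^{-1}\Sigma\,U(X,p),\\
g^1&:=\gamma\Sigma\im(\zeta\Theta(t)),\qquad \Theta(\tau):=\int_\tau^\infty e^{-i\eta(\tau'-t)}\overline{\beta(\tau')}\,d\tau',\\
h^R&:=t^{-1}\Sigma(\zeta,0)\,\mathbf 1_{\{|X|,|p|\le R\}}\int_0^R\im\big(H(\sigma,X,p)\,\overline{\psi(\log t+\sigma)}\big)\,d\sigma,
\end{align*}
where
\[
H:=e^{-\sigma}\big\{re^{-ix_\sigma}(1+\D_pU\circ\Phi_\sigma)-Xe^{i\lambda\sigma-ip(e^\sigma-1)}\big\}\in L^1_{loc}.
\]
Lemma \ref{LU} implies
\begin{equation}\label{Ub}
\|\ga\,U\|+\|\ga\,\nabla_XU\|\le Ct^{-1}\log t,\qquad \|\ga\,\D_pU\|\le Ct^{-1}.
\end{equation}

\begin{lem}\label{LF}
There is a function $\ve(R)$ with $\ve(R)\to0$ as $R\to\infty$ such that, for each $R\ge2$,
\[
\|(F-M-g^0-g^1-h^R)(t)\|\le(\ve(R)+o(1))\,t^{-2-\theta}.
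\]
\end{lem}

\begin{proof}
Since $g^0\in W^{1,1}_{loc}$, the chain rule holds along almost every characteristic.
By \eqref{Ueq} and \eqref{Sigma},
\[
\frac d{d\tau}(M+g^0)=\gamma\im(\zeta\bar\beta)\,\Sigma\,(1+\D_pU)+\mathcal R,\qquad
|\mathcal R|\le\tau^{-3}\ga\,(|U|+|\nabla_XU|).
\]
The remainder $\mathcal R$ comes from $d\Sigma/d\tau$ and from the terms $ikcb\zeta+i\Omega c\alpha$ in $\dot\zeta$.
By \eqref{Ub}, $\|\mathcal R\|\le C\tau^{-4}\log\tau$.
Integrating from $t$ to $\infty$, we find that $F-M-g^0-g^1$ equals $I_1+I_2$ up to an error of norm $O(t^{-3}\log t)$, where
\begin{align*}
I_1&:=-\gamma\im\int_t^\infty\big\{\tilde\zeta(\tau)\Sigma(y(\tau))-\zeta\Sigma(y)\big\}\dot\Theta(\tau)\,d\tau,\qquad \tilde\zeta(\tau):=e^{i\eta(\tau-t)}\zeta(\tau),\\
I_2&:=\gamma\int_t^\infty\big(\im(\zeta\bar\beta)\,\Sigma\,\D_pU\big)(\tau,y(\tau))\,d\tau .
\end{align*}
Let $K$ be the set of $y$ with $|X|,|p|\le R$ at time $t$.

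\smallskip
\emph{Step 1: $I_1$ outside $K$.}
By \eqref{char},
\[
|d\tilde\zeta/d\tau|\le C\jb\zeta(\Delta+\tau^{-2})\le C\jb\zeta^2/t .
\]
Integration by parts gives $|I_1|\le\ga(y)\int_t^\infty|\Theta|(\Delta+\tau^{-2})\,d\tau$.
By Plancherel's theorem,
\[
\|\Theta(\tau)\|_{L^2_\eta}\le C\tau^{-3/2-\theta}.
\]
Define $\Theta_0$ like $\Theta$, with $\alpha_0$ in place of $\beta$. Then $|\Theta_0(\tau)|\le C/(\tau^2|\eta|)$.
We integrate by parts in $\Delta(\tau)=|\gamma\im\int_t^\tau\tilde\zeta(\dot\Theta_0+\dot\Theta)\,d\tau'|$, and use \eqref{crude} where $|t\eta|\le1$. The result is
\[
\Delta(\tau)\le C\jb\zeta^2\Big(\frac1{t\jb{t\eta}}+\Delta_1\Big),\qquad
\Delta_1:=|\Theta(t)|+|\Theta(\tau)|+\frac1t\int_t^\infty|\Theta|\,d\tau' .
\]
Here $\|\Delta_1\|_{L^2_\eta}\le Ct^{-3/2-\theta}$.
The $L^2_\eta$-norm of $(t\jb{t\eta})^{-1}$ is at most $Ct^{-3/2}$ on $\R$, and at most $Ct^{-3/2}R^{-1/2}$ on $\{|t\eta|>R\}$.
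On $\{|X|>R\}$ we use the decay of $\ga$.
The Cauchy--Schwarz inequality in $\eta$ then yields
\[
\|\mathbf 1_{K^c}I_1\|\le C(R^{-1/2}+t^{-\theta})\,t^{-2-\theta}.
\]

\emph{Step 2: $I_2$ outside $K$.}
By \eqref{crude}, a characteristic starting in $K^c$ satisfies $|X|+|p|\ge R/C$ at all later times, if $R$ is large.
Since the flow preserves volume,
\[
\|\mathbf 1_{K^c}I_2\|\le C\int_t^\infty\tau^{-3-\theta}d\tau\int_{|X|+|p|\ge R/C}\ga(X)|\D_pU|\,dX\,dp .
\]
The last integral tends to $0$ as $R\to\infty$, by Lemma \ref{LU}(ii).

\smallskip
\emph{Step 3: the set $K$.}
Consider first the times $\tau\ge e^Rt$.
On $K$, they contribute at most $CRe^{-R}t^{-2-\theta}$ to the norm of $I_1+I_2$, by direct estimation and \eqref{Ub}.

For $\tau=e^\sigma t$ with $0\le\sigma\le R$, use the variables \eqref{ss}. Then
\[
\gamma\im(\zeta\bar\beta)\,d\tau=t^{-1}e^{-\sigma}\im(X\bar\psi)\,d\sigma .
\]
On compact sets, the vector field \eqref{char} differs from \eqref{pend} by $O(t^{-\theta})$.
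The two flows are therefore uniformly close, and both have Jacobian $e^\sigma$.
Approximating $\D_pU$ in $L^1_{loc}$ by continuous functions, we see that its compositions with the two flows differ by $o(1)$ in $L^1(\{|X|,|p|\le R\})$.
Also $\Sigma(y(\tau))=\Sigma(\zeta,0)+O(1/t)$ for $y\in K$.
Since $|\psi|\le Ct^{-\theta}$ and $dy=Ct^{-1}dX\,dp$, these times contribute $h^R$ up to an error of norm $o(t^{-2-\theta})$.
\end{proof}

By angular integration and \eqref{Sigma}, the current of $g^1$ is
\[
\mathcal V\beta(t):=\sum_jq_j\int\zeta g_j^1\,dy=-i\int_0^\infty\Big(\int_\R\Lambda_0(\omega+\eta)e^{i\eta\tau}d\eta\Big)\beta(t+\tau)\,d\tau .
\]

\begin{lem}\label{LC}
There is a function $\mathsf k$ on $(0,\infty)$, independent of $\theta$, whose values are real-linear maps of $\C$, with the following properties.
For every $\theta\in(0,1/2)$ we have $e^{-\theta\sigma}\mathsf k\in L^1$, and
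\[
\sum_jq_j\int\zeta F_j\,dy=\mathcal W\alpha_0+\mathcal V\beta+\alpha_0\,(\mathsf K\psi)(\log t)+o(t^{-2-\theta}),
\]
where $(\mathsf K\psi)(\sigma):=\int_0^\infty\mathsf k(\sigma')\psi(\sigma+\sigma')\,d\sigma'$.
Moreover, $\int\zeta F_j\,dy=O(t^{-2})$ for each $j$.
\end{lem}

\begin{proof}
Write $U=-p^{-1}\mathbf 1_{|p|>1}\re X+\tilde U$.
By Lemma \ref{LU}(i), $|\tilde U|\le C\jb r^C\jb p^{-2}$.
The first part contributes
\[
\alpha_0\int_{|\eta|>1/t}\frac{\Lambda_0(\omega+\eta)}{\eta}\,d\eta
\]
to $\sum_jq_j\int\zeta g_j^0\,dy$.
In the second part we replace $\Sigma(\zeta,p/t)$ by $\Sigma(\zeta,0)$, with an error $O(t^{-3}\log t)$.
Using $\zeta=t^{-i\lambda}X/(\gamma A)$ and \eqref{Sigma}, we obtain
\[
-\frac{\alpha_0}\pi\sum_j\int_0^\infty\Gamma_j(\varrho,\omega)\frac{N(r_j,\lambda)}{r_j}\,d\varrho .
\]
As $\mathcal W\alpha_0=(k^2+\varpi^2-\omega^2)\alpha_0+O(t^{-3})$, it follows that
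\begin{equation}\label{cur0}
\mathcal W\alpha_0-\sum_jq_j\int\zeta g^0_j\,dy=\mathcal F(\omega,A,\lambda)\,\alpha_0+O(t^{-3}\log t)=O(t^{-3}\log t).
\end{equation}

The same substitution shows that
\[
\sum_jq_j\int\zeta h_j^R\,dy=\alpha_0(t)\int_0^R\mathsf k^R(\sigma)\psi(\log t+\sigma)\,d\sigma,
\]
with $\mathsf k^R\in L^1(0,R)$ independent of $t$, $\theta$, and $(\beta,b)$.
Extend $\mathsf k^R$ by zero.
Given $\psi_0$ with $|\psi_0(\sigma)|\le e^{-\theta\sigma}$, apply Lemma \ref{LF} with $\psi(\log t+\sigma)=t^{-\theta}\psi_0(\sigma)$ and with two values $R$ and $R'$.
Subtracting and letting $t\to\infty$, we get
\[
\Big|\int_0^\infty(\mathsf k^R-\mathsf k^{R'})\psi_0\,d\sigma\Big|\le C(\ve(R)+\ve(R')).
\]
By duality, $\mathsf k^R$ converges in $L^1(e^{-\theta\sigma}d\sigma)$ for each $\theta$, to a limit $\mathsf k$.
The expansion now follows from Lemma \ref{LF} by letting first $t$ and then $R$ tend to infinity.
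The same computations for a single species give the last assertion.
\end{proof}

\subsection{Solvability of the field equations}\label{S24}

The operator $\mathcal W-\mathcal V$ multiplies $e^{-i\xi t}$, $\xi\in\R$, by $D(\omega+\xi-i0)$.
By (P), the reciprocal of this symbol extends holomorphically to $\im\xi<0$, where it is $O(\jb\xi^{-2})$.
On $\R$ it is smooth, with integrable derivatives.
Hence it equals $\int_0^\infty\mathsf g(\tau)e^{-i\xi\tau}d\tau$ for a continuous, rapidly decreasing $\mathsf g$.
We set
\[
(\mathcal Gh)(t):=\int_0^\infty\mathsf g(\tau)h(t+\tau)\,d\tau,\qquad C_0:=A\max(1,\|\mathsf g\|_{L^1}).
\]
Then $(\mathcal W-\mathcal V)\mathcal Gh=h$ in distributions for bounded $h$.

Let $\mathcal X$ be the space of $\phi:\R\to\C$ with norm $\|e^{\theta\sigma}\phi\|_{L^\infty}$.
For $\phi$ in its unit ball, put
\begin{equation}\label{beta}
\beta:=\mathcal G\big(\alpha_0\,\phi(\log\cdot)\big),\qquad \mathsf L\phi:=\mathsf K\big(\phi/D(\omega-i0)\big).
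\end{equation}
Note that $|\beta|\le C_0t^{-2-\theta}$.

We use Wiener's lemma in its matrix form \cite[Chapter 2]{GLS}.
It states that if $\mathsf a\in L^1(\R)$ is matrix valued and $\det(1-\hat{\mathsf a})$ has no real zero, then $1-\mathsf a*$ has an inverse of the form $1+\mathsf b*$ with $\mathsf b\in L^1(\R)$.

\begin{lem}\label{LL}
\begin{enumerate}[(i)]
\item For all but countably many $\theta\in(0,1/2)$, the operator $1-\mathsf L$ has a bounded, weak-$*$ continuous inverse on $\mathcal X$.
\item For $\beta$ as in \eqref{beta}, we have $(\mathsf K\psi-\mathsf L\phi)(\sigma)=o(e^{-\theta\sigma})$ as $\sigma\to\infty$, uniformly on the unit ball of $\mathcal X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathsf l(\sigma)$ be the real $2\times2$ kernel of $\mathsf L$. The function
\[
\varsigma\mapsto\det\Big(1-\int_0^\infty e^{-\varsigma\sigma}\mathsf l(\sigma)\,d\sigma\Big)
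\]
is holomorphic for $\re\varsigma>0$ and tends to $1$ as $\varsigma\to+\infty$.
It thus has at most countably many zeros.
If none of them has real part $\theta$, we conjugate $\mathsf L$ by $e^{\theta\sigma}$ and apply Wiener's lemma.

(ii) We have
\[
\psi(\sigma)=\int_0^\infty\mathsf g(\tau)(1+\tau e^{-\sigma})^{-2-i\lambda}\phi(\log(e^\sigma+\tau))\,d\tau,\qquad \int_0^\infty\mathsf g\,d\tau=\frac1{D(\omega-i0)}.
\]
Up to an arbitrarily small multiple of $e^{-\theta\sigma}$, we may assume that $\mathsf k\in C_c^1((0,\infty))$ and that $\tau$ is bounded.
On $[\sigma,\infty)$, the map $\sigma'\mapsto\log(e^{\sigma'}+\tau)$ then differs from the identity by $O(e^{-\sigma})$ in $C^1$.
Taking it as the new variable in the integral $\mathsf K\psi$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\theta$ as in Lemma \ref{LL}(i), let $t_0$ be large, and put $t_1:=\infty$.
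Let $\mathcal B$ be the set of pairs $(\phi,b)$ such that $\|\phi\|_{\mathcal X}\le1$ and $b$ is real with $|b|\le t^{-2}$ on $[t_0,\infty)$.
It is convex, and it is compact and metrizable in the weak-$*$ topology.

For $(\phi,b)\in\mathcal B$, define $\beta$ by \eqref{beta} and $F_j$ by \eqref{F}.
For $t_0\le t<t_1$ set
\begin{align*}
\mathcal E(\log t)&:=\frac1{\alpha_0}\Big(\sum_jq_j\int\zeta F_j\,dy-\mathcal W\alpha_0-\mathcal V\beta\Big)-(\mathsf L\phi)(\log t),\\
b^\sharp(t)&:=\frac1{\varpi^2}\Big(\mathcal P(t)+\int_t^{t_1}\cos(\varpi(\tau-t))\,\dot{\mathcal P}(\tau)\,d\tau\Big).
\end{align*}
Extend both functions by zero, and put $\phi^\sharp:=(1-\mathsf L)^{-1}\mathcal E$.
Note that $\ddot b^\sharp+\varpi^2b^\sharp=\mathcal P$ on $(t_0,t_1)$.

By Lemmas \ref{LC} and \ref{LL}(ii), $\|\mathcal E\|_{\mathcal X}\to0$ as $t_0\to\infty$, uniformly on $\mathcal B$.
Furthermore,
\begin{equation}\label{Pdot}
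\dot{\mathcal P}=\frac1k\sum_jq_j\gamma_j\im\Big(\bar\alpha\int\zeta F_j\,dy\Big)=O(t^{-4}),\qquad \mathcal P(\infty)=0,
\end{equation}
so $b^\sharp$ and $\dot b^\sharp$ are $O(t^{-3})$.
Hence $(\phi,b)\mapsto(\phi^\sharp,b^\sharp)$ maps $\mathcal B$ into itself for large $t_0$.

This map is continuous.
Indeed, along a weak-$*$ convergent sequence, $\beta$ and $\mathsf L\phi$ converge pointwise.
The characteristics converge locally uniformly, since \eqref{char} is affine in $(\alpha,b)$.
By \eqref{Sigma} and the Gaussian bounds, $F_j$ and its moments converge pointwise.
Thus $\mathcal E$ and $b^\sharp$ converge pointwise with uniform bounds, and so in the weak-$*$ sense.

The Schauder--Tychonoff theorem gives a fixed point.
There $b=b^\sharp$ solves \eqref{redb}, and $(1-\mathsf L)\phi=\mathcal E$.
On $(t_0,t_1)$ the latter equation means
\[
(\mathcal W-\mathcal V)\beta=\alpha_0\,\phi(\log t)=\sum_jq_j\int\zeta F_j\,dy-\mathcal W\alpha_0-\mathcal V\beta ,
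\]
which is \eqref{reda} for $\alpha=\alpha_0+\beta$.
The current is continuous, so $\alpha\in C^2$.
Both $\alpha$ and $\mathcal W\alpha$ are $O(t^{-2})$, and hence so is $\dot\alpha$.
Applying \eqref{rev} and using \eqref{fields} and \eqref{vars}, we obtain the theorem.
\end{proof}

\subsection{Instability for smooth data}\label{S25}

The distribution just constructed need not be smooth.
We now repeat the fixed point argument with a smoothing inserted at a large finite time.

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\theta$ as in Lemma \ref{LL}(i) and so small that $s(1+2\theta)<3/2$.
Let $t_1\ge2t_0$ be finite, and put $t_2:=t_1^{1+2\theta}$.
In this proof, $o(\cdot)$ refers to $t_0\to\infty$ and is uniform in $t_1$ and on $\mathcal B$.
We make two changes to the construction.

First, we take $\beta:=\mathcal G(\mathbf 1_{t\le t_2}\alpha_0\,\phi(\log\cdot))$, so that $\beta=0$ for $t\ge t_2$.
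For $\sigma\le\log t_1$, this adds to the error in Lemma \ref{LL}(ii) at most
\[
Ce^{-\theta\sigma}\int_{2\theta\log t_0}^\infty e^{-\theta\sigma'}|\mathsf k(\sigma')|\,d\sigma'=o(e^{-\theta\sigma}).
\]

Second, we replace $F$ on $[t_0,t_1]$ by the function $\tilde F$ which is constant along \eqref{char} and satisfies
\[
\tilde F(t_1):=(1+a)M+\chi(y/\log t_1)\big(g^1(t_1)+\mathcal Jh\big),\qquad h:=(F-M-g^1)(t_1).
\]
Here $\chi$ is a smooth cutoff which equals $1$ for $|y|\le1$ and $0$ for $|y|\ge2$.
The operator $\mathcal J$ is a standard mollifier at scale $t_1^{-2\theta}$ in $\zeta$ and $t_2^{-1}$ in $\eta$.
The constant $a=a_j$ is fixed by $\int\tilde F_j\,dy=n_j$.

We claim that
\begin{equation}\label{close}
\|(\tilde F-F)(t)\|=o(t_1^{-2-\theta}),\qquad t_0\le t\le t_1 .
\end{equation}
It suffices to prove this at $t=t_1$.
By \eqref{Ub}, $\|(1-\mathcal J)g^0\|\le Ct_1^{-2-2\theta}\log t_1$.
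In the variables $(X,p)$, the mollifier has scale $t_1^{-2\theta}$.
Since $H\in L^1_{loc}$, continuity of translations in $L^1$ gives $\|(1-\mathcal J)h^R\|=o(t_1^{-2-\theta})$ for each $R$.
Lemma \ref{LF} then shows that $\|(1-\mathcal J)h\|=o(t_1^{-2-\theta})$.
By the Gaussian bounds, the error due to the cutoff is smaller than any power of $t_1$.
Consequently $a=o(t_1^{-2-\theta})$, and \eqref{close} follows.

With these changes we still have $\|\mathcal E\|_{\mathcal X}=o(1)$ and $\dot{\mathcal P}=O(t^{-4})$.
By \eqref{Pdot} and \eqref{close}, $\mathcal P$ and $b^\sharp$ are $O(t^{-2-\theta})$.
The map remains continuous.
We can therefore fix $t_0$ such that it has a fixed point for every $t_1\ge2t_0$, and such that
\begin{equation}\label{final}
|B_\perp(t_0,z)|=k|\alpha(t_0)|\ge\tfrac12kAt_0^{-2}.
\end{equation}

We next check positivity and smoothness.
For $|y|\le3\log t_1$, the bounds \eqref{class} and \eqref{crude} give
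\[
|g^1(t_1)|+|h|\le Ct_1^{-1}(\log t_1)^2M .
\]
In this region $M$ varies by a bounded factor on the scale of $\mathcal J$.
Thus $\tilde F>0$ if $t_0$ is large.
The function $\tilde F(t_1)$ is smooth, with derivatives bounded by $\ga$.
On $[t_0,t_1]$, the derivatives of the flow grow at most exponentially in $|y|$.
So the solution is smooth and rapidly decreasing.

Finally, let $t_1\to\infty$ with $t_0$ fixed.
By \eqref{Ub} and Lemma \ref{LF}, $\|h\|\le Ct_1^{-2}\log t_1$.
Also $|h|+|g^1(t_1)|\le C/t_1$.
Hence $\|h\|_{L^2}\le Ct_1^{-3/2}\log t_1$.
We apply Plancherel's theorem to $g^1$, recalling that $\beta$ vanishes after $t_2$, and obtain
\[
\|g^1(t_1)+\mathcal Jh\|_{H^n}\le Ct_2^{\,n}\,t_1^{-3/2}\log t_1,\qquad n=0,1,2 .
\]
At time $t_1$, the quantities $a,\alpha,\dot\alpha,b$ are $O(t_1^{-2})$, and $\dot b=0$.
The derivatives of the change of variables \eqref{vars} are $O(\jb v)$.
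Interpolation therefore yields
\[
\|\jb v^d(f_j(t_1)-\mu_j)\|_{H^s\cap L^\infty}\le C(\log t_1)^C\big(t_1^{s(1+2\theta)-3/2}+t_1^{-1}\big)\to0 .
\]
The field perturbation at $t_1$ tends to zero in every Sobolev norm.
After the reversal \eqref{rev} and a translation in time, \eqref{final} gives the property in Definition \ref{DefU}, with $T=t_1-t_0$ and $\delta=\frac12\sqrt L\,kAt_0^{-2}$.
\end{proof}

\section{Bi-Maxwellian Equilibria}\label{S3}

We now specialize to a neutral plasma of two species, with $Q_0=0$, $B_0\ne0$, and
\begin{equation}\label{biM}
\mu_j(v)=\frac{n_j}{(2\pi)^{3/2}T_j^\perp\sqrt{T_j^\parallel}}\exp\Big(-\frac{\varrho^2}{2T_j^\perp}-\frac{v_3^2}{2T_j^\parallel}\Big),\qquad j=1,2 .
\end{equation}
Here $T_j^\perp,T_j^\parallel>0$ are temperatures per unit mass.
The assumption \eqref{class} holds.
The relevant parameters are
\[
\xi_j:=\Omega_j\Big(1-\frac{T_j^\parallel}{T_j^\perp}\Big),\qquad \kappa_j:=|c_j|\sqrt{T_j^\perp}.
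\]

\begin{thm}\label{T3}
Let $L>0$ be arbitrary.
\begin{enumerate}[(i)]
\item If $\xi_1\ne\xi_2$ and $\kappa_1\ne\kappa_2$, then the equilibrium \eqref{biM} is nonlinearly unstable, and the conclusion of Theorem \ref{T1} holds.
\item Fix all parameters except $T_1^\perp$ and $T_2^\perp$. If both ratios $T_j^\perp/T_j^\parallel$ are sufficiently close to $1$, then {\rm(P)} holds for every positive $k\in(2\pi/L)\mathbb Z$.
\end{enumerate}
\end{thm}

\begin{rem}
In case (ii), all nonzero Fourier modes of \eqref{VM} are linearly damped.
Indeed, the transverse mode $-k$ has the same dispersion function as $k$, and the longitudinal modes see only centered Maxwellians in $v_3$.
So (i) gives instability where linear theory predicts damping.
The proof of (i) works for all large $k$, with $\omega_1,\omega_2$ independent of $k$.
The resonant velocities $(\omega-\Omega_j)/k$ can therefore be taken far below the speed of light.
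We leave the anisotropic equilibria with $\xi_1=\xi_2$ or $\kappa_1=\kappa_2$ undecided.
\end{rem}

For electrons and protons, $\kappa_1=\kappa_2$ would require a ratio of perpendicular temperatures equal to the cube of the mass ratio, about $6\times10^9$.
Apart from this value, the threshold is determined exactly when one species is isotropic.

\begin{cor}
Suppose that $T_2^\perp=T_2^\parallel$ and $\kappa_1\ne\kappa_2$.
Then the equilibrium \eqref{biM} is nonlinearly unstable if and only if $T_1^\perp\ne T_1^\parallel$.
\end{cor}

\begin{proof}
If $T_1^\perp\ne T_1^\parallel$, then $\xi_1\ne0=\xi_2$, and Theorem \ref{T3}(i) applies.
Otherwise write $T_j:=T_j^\perp=T_j^\parallel$.
Then Newcomb's free energy \cite{Be}
\[
\sum_jm_jT_j\iint\Big(f_j\log\frac{f_j}{\mu_j}-f_j+\mu_j\Big)dv\,dz+\frac12\int\big(|E|^2+|B-B_0e_3|^2\big)dz
\]
is conserved, and both of its terms are nonnegative.
For data as in Definition \ref{DefU} with $d=6$, it tends to zero with $\ve$ by dominated convergence.
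Hence $B-B_0e_3$ stays small in $L^2$.
\end{proof}

We verify (P) in subsection \ref{S31}, and (S) and (N) in subsection \ref{S32}.
Let $\mathcal M_j$ be the Gaussian probability density with mean $\Omega_j$ and variance $k^2T_j^\parallel$, and put $a_j:=q_jc_jn_jT_j^\perp/T_j^\parallel>0$.
Inserting \eqref{biM} into the definition of $\Gamma_j$ gives
\begin{equation}\label{Gam}
\Gamma_j(\varrho,\xi)=a_j(\xi-\xi_j)\mathcal M_j(\xi)\,\frac{\varrho^3}{2(T_j^\perp)^2}e^{-\varrho^2/(2T_j^\perp)} .
\end{equation}
The factor depending on $\varrho$ is a probability density on $(0,\infty)$.

\subsection{Linear stability}\label{S31}

Let $Z_j$ be the Cauchy transform of the centered Gaussian density with variance $T_j^\parallel$.
It extends continuously from above to $\im\xi\ge0$.
There $\im Z_j>0$ and $|Z_j(\xi)|\le C/\jb\xi$.
By \eqref{Gam},
\begin{equation}\label{DbiM}
D(\xi)=k^2+\varpi^2-\xi^2-\sum_ja_j\Big\{1+\frac{\xi-\xi_j}{k}Z_j\Big(\frac{\xi-\Omega_j}{k}\Big)\Big\},\qquad \im\xi\ge0 .
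\end{equation}

\begin{lem}\label{LP}
Condition {\rm(P)} holds for all large $k$, locally uniformly in the temperatures.
\end{lem}

\begin{proof}
The sum in \eqref{DbiM} is bounded uniformly in $\xi$ and $k\ge1$.
Any zero of $D$ thus satisfies $\xi/k=\pm1+O(k^{-2})$.
At such a point, $\pm\im\xi^2\ge0$.
The imaginary part of the $j$-th brace tends to $\pm\im Z_j(\pm1)$ as $k\to\infty$.
Hence $\pm\im D(\xi)<0$ for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By Lemma \ref{LP}, only finitely many $k$ remain.
For these, the zeros of $D$ stay in a fixed compact set.
By continuity it suffices to consider $T_j^\perp=T_j^\parallel$.
Then $\xi_j=0$ and $\sum_ja_j=\varpi^2$, so $D(0)=k^2$.
For $\xi\ne0$ with $\im\xi\ge0$,
\[
\im\frac{D(\xi)}\xi=-\Big(\frac{k^2}{|\xi|^2}+1\Big)\im\xi-\sum_j\frac{a_j}k\im Z_j\Big(\frac{\xi-\Omega_j}{k}\Big)<0 .\qedhere
\]
\end{proof}

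\subsection{Nonlinear instability}\label{S32}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
By Lemma \ref{LP}, we can choose $k\in(2\pi/L)\mathbb Z$ satisfying (P).
By \eqref{Gam}, condition (S) holds for any $\omega_1<\min_j\xi_j$ and $\omega_2>\max_j\xi_j$.
Moreover,
\[
\Lambda_m(\xi)=C_m\sum_{j=1,2}\kappa_j^{-m}a_j(\xi-\xi_j)\mathcal M_j(\xi),\qquad C_m:=\frac12\int_0^\infty\varrho^{3-m}e^{-\varrho^2/2}d\varrho>0 .
\]
Since $\kappa_1\ne\kappa_2$, the matrix $(\kappa_j^{-m})$ with $j=1,2$ and $m=\frac12,\frac32$ is invertible.
A common zero $\xi$ of $\Lambda_{1/2}$ and $\Lambda_{3/2}$ would therefore satisfy $\xi=\xi_1=\xi_2$, which is excluded.
Thus (N) holds, and Theorems \ref{T1} and \ref{T2} apply.
\end{proof}

\end{document}
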